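\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Pid}{\mathbb{P}^{\rm id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Classical DFT: Two-Sided Bounds]{Classical Density Functional Theory: Two-Sided Bounds at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

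\begin{document}

\begin{abstract}
We estimate the minimal free energy of a classical gas with prescribed density, in both ensembles and at every temperature. We prove the canonical local upper bound conjectured by Jex, Lewin and Madsen, and refine it to a bound with the exact second virial coefficient for nonnegative potentials. For radial non-increasing repulsions, hard cores included, one explicit functional bounds the excess free energy of every density from above and from below, up to absolute constants and a doubling of distances. At zero temperature these constants are optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classical density functional theory describes an inhomogeneous fluid through the smallest free energy compatible with a given density profile $\rho$~\cite{Evans,CCL}. This quantity is denoted by $F_T[\rho]$ when the number of particles is fixed and by $G_T[\rho]$ when it may fluctuate. It can rarely be computed, so one looks for explicit bounds. If the pair potential $w$ has a singularity $|x|^{-\alpha}$ with $\alpha\geq d$, independent particles have infinite energy. An upper bound then requires correlated states which reproduce $\rho$ exactly.

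Jex, Lewin and Madsen~\cite[Thm.~11]{JLM} built such states from a Besicovitch covering. For short-range potentials with $\alpha>d$ they obtained
\begin{equation}\label{eq:JLM}
G_T[\rho]\leq T\int\rho\log\rho+CT\int\rho+C\int\rho^2+C\int\rho^{1+\frac\alpha d},
\end{equation}
and a logarithmic variant for $\alpha=d$. They proved the same for $F_T$ when $d=1$, and also when $T=0$ by means of a theorem of Colombo, Di Marino and Stra~\cite{CDS}. For $T>0$ and $d\geq2$, their canonical bound~\cite[Thm.~12]{JLM} contains the term $T\int\rho\log R^d$, where $R(x)$ is the radius of the largest ball of unit mass centered at $x$. This term is nonlocal and can be infinite. They conjectured that it can be removed, and it is still present in their later work~\cite{JLM2}. They also observed that~\eqref{eq:JLM} cannot be reversed for general densities~\cite[Rem.~13]{JLM}, which leaves the true size of $F_T[\rho]$ and $G_T[\rho]$ undetermined.

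We prove the conjecture in Theorem~\ref{thm:conj}, with explicit constants and without the term $CT\int\rho$. Theorem~\ref{thm:virial} is a finer local bound, which for $w\geq0$ is exact to second order at low density. Theorem~\ref{thm:two} then determines the size of the excess free energy of \emph{every} density, for all radial non-increasing $w\geq0$. Its constants do not depend on the potential, the temperature, the particle number or the dimension. For hard spheres we find the optimal entropy bound and answer another question of~\cite{JLM}, about representability.

All our upper bounds come from Theorem~\ref{thm:pair}. It turns any guess for the pair correlation function into a rigorous bound, provided that the hole around each particle contains at most one unit of mass. The proof is an induction on the number of particles. The position of the particle which is removed follows the invariant law of a Markov chain built from the holes.

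Two limitations should be stated. The lower bounds concern monotone repulsions only. Moreover, we determine neither the best constant in front of $\int\rho^{1+\alpha/d}$ for $\alpha>d$, nor the best value of the constant $1/40$ in Theorem~\ref{thm:two}.

\section{Main results}

\subsection{Free energies at given density}

We use the setting of~\cite{JLM}, in any dimension $d\geq1$. The potential $w:\R^d\to\R\cup\{+\infty\}$ is always even, lower semi-continuous and stable, meaning that $\sum_{i<j\leq n}w(x_i-x_j)\geq-Cn$. We say that $w$ is \emph{repulsive} if it is a nonnegative non-increasing function of $|x|$. We say that it has \emph{short range} if
\begin{equation}\label{eq:short}
w(x)\leq\kappa\left(\1(|x|<r_0)\Big(\frac{r_0}{|x|}\Big)^\alpha+\frac1{1+|x|^s}\right)
\end{equation}
for some $\kappa,r_0>0$, $0\leq\alpha\leq\infty$ and $s>d$. The balls $B(x,r)$ are open, $B_r=B(0,r)$, and $0\cdot\infty=0$.

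A \emph{density} is a function $0\leq\rho\in L^1(\R^d)$, with $\int\rho|\log\rho|<\infty$ if $T>0$. A \emph{state} is a sequence $\bP=(\bP_n)_{n\geq0}$ of symmetric positive measures on $(\R^d)^n$ whose masses add up to one. It has density $\rho$ if the expected number of particles in every Borel set $A$ is $\int_A\rho$. Its free energy is
\[
\cU(\bP)+T\sum_{n\geq0}\int\bP_n\log(n!\,\bP_n),\qquad \cU(\bP):=\bE\sum_{i<j}w(x_i-x_j).
\]
The infimum over all states of density $\rho$ is $G_T[\rho]$. If $N=\int\rho$ is a positive integer, the infimum over those with exactly $N$ particles is $F_T[\rho]$. This condition on the mass is understood in all canonical statements.

The \emph{ideal state} $\Pid$ is $(\rho/N)^{\otimes N}$ in the canonical ensemble and the Poisson state $(e^{-\int\rho}\rho^{\otimes n}/n!)_{n\geq0}$ in the grand-canonical one. Subtracting its entropy term gives the \emph{excess free energies}
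\begin{align*}
F_T^{\rm ex}[\rho]&:=F_T[\rho]-T\int\rho\log\rho+T\log\frac{N^N}{N!},\\
G_T^{\rm ex}[\rho]&:=G_T[\rho]-T\int\rho(\log\rho-1).
\end{align*}
We write $\Phi_T[\rho]$ for either of them, so that \emph{a statement about $\Phi_T$ holds in both ensembles}. With $\cH$ denoting relative entropy,
\begin{equation}\label{eq:Phi}
\boxed{\Phi_T[\rho]=\inf_{\rho_\bP=\rho}\big\{\cU(\bP)+T\,\cH(\bP|\Pid)\big\}.}
\end{equation}
Finally, we set
\[
f:=1-e^{-w_+/T},\qquad b_T:=\frac12\int_{\R^d}f.
\]
Thus $b_T$ is the second virial coefficient of $w_+=\max(w,0)$. At $T=0$ we take $f=\1(w>0)$ and drop all terms which carry a factor $T$.

\subsection{Local upper bounds}

Our first theorem contains the conjecture stated after~\cite[Thm.~12]{JLM}.

\begin{theorem}[Local bound in the canonical case]\label{thm:conj}
Assume~\eqref{eq:short} with $d\leq\alpha<\infty$. For all $T\geq0$ and all densities of integer mass,
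\begin{multline}\label{eq:conj}
F_T[\rho]\leq T\int\rho\log\rho+\frac{s|B_1|}{s-d}\,\kappa\int\rho^2\\
+\begin{cases}
\displaystyle\frac{d\,|B_1|^{\alpha/d}}{\alpha-d}\,\kappa r_0^\alpha\int\rho^{1+\frac\alpha d}&\text{for }\alpha>d,\\[3mm]
\displaystyle|B_1|\,\kappa r_0^d\int\rho^2\big(\log(|B_1|r_0^d\rho)\big)_+&\text{for }\alpha=d.
\end{cases}
\end{multline}
The same inequality holds for $G_T[\rho]$, for densities of any mass.
\end{theorem}

For the Lennard-Jones exponent $\alpha=12$ in $d=3$, the constant in the second line is about $103$. The covering argument of~\cite[Sec.~4]{JLM}, where no optimization was attempted, gives about $10^{27}$.

To state the finer bound, let
\[
v(t):=\big|\{w>t\}\big|,\qquad e_a(u):=u\int_0^\infty\big(u\,v(t)-a\big)_+\rd t\qquad(a>0,\ u\geq0).
\]
If $|B_r|=a/u$, then $(uv(t)-a)_+\leq u\,|\{w>t\}\setminus B_r|$, and therefore
\begin{equation}\label{eq:ea}
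e_a(u)\leq u^2\int_{|y|\geq r}w_+(y)\rd y,\qquad r=\Big(\frac a{|B_1|u}\Big)^{1/d}.
\end{equation}
In particular, $e_a(u)=O(u^{1+s/d})=o(u^2)$ as $u\to0$ under~\eqref{eq:short}.

\begin{theorem}[Local bound with the virial coefficient]\label{thm:virial}
Assume~\eqref{eq:short} with $0\leq\alpha\leq\infty$. For all $T\geq0$, all $0<\eps\leq1/2$ and all densities,
\begin{equation}\label{eq:virial}
\Phi_T[\rho]\leq\int_{\R^d}\left\{Tb_T\rho^2+\frac{8Tb_T^2\rho^3}{1+4b_T\rho}+\Big(\frac12+7\eps\Big)e_{\eps^2}(\rho)\right\}.
\end{equation}
\end{theorem}

We show in Section~\ref{sec:opt} that this is sharp in three respects. For $w\geq0$, the low-density behavior $Tb_T\rho^2$ cannot be lowered. For $\alpha=d$, the coefficient of $\rho^2\log\rho$ at high density tends to the optimal one as $\eps\to0$. For repulsive $w$, the choice $\eps=1/2$ gives the best local bound at all densities and temperatures, up to multiplying the integrand and its argument by constants depending only on $d$.

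\subsection{Two-sided bounds}

A high density does not force particles to meet if it carries little mass. Matching bounds must therefore be nonlocal. We define
\begin{align*}
\cE_w[\rho]&:=\int_0^\infty\!\!\int_{\R^d}\rho(x)\big(m_t(x)-1\big)_+\rd x\rd t,\qquad m_t(x):=\int_{w(x-y)>t}\rho(y)\rd y,\\
\cM_w[\rho]&:=T\iint f(x-y)\rho(x)\rho(y)\rd x\rd y.
\end{align*}
If $w$ is repulsive and $\int\rho>1$, the layer-cake formula gives
\[
\cE_w[\rho]=\iint_{|x-y|\geq R(x)}w(x-y)\rho(x)\rho(y)\rd x\rd y,\qquad\text{where }\int_{B(x,R(x))}\rho=1.
\]
For the Coulomb potential, $\cE_w/2$ is the \emph{nonlocal radius} approximation to the interaction energy, proposed by Wagner and Gori-Giorgi~\cite{WG}.

\begin{theorem}[Two-sided bounds]\label{thm:two}
Let $T\geq0$ and let $\rho$ be any density. For every $w$,
\begin{equation}\label{eq:upper}
\boxed{\Phi_T[\rho]\leq\cE_w[\rho]+\cM_w[\rho].}
\end{equation}
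If $w$ is repulsive and $\widetilde w(x):=w(2x)$, then
\begin{equation}\label{eq:lower}
\boxed{\Phi_T[\rho]\geq\max\Big\{\frac12\,\cE_{\widetilde w}[\rho],\ \frac1{40}\,\cM_{\widetilde w}[\rho]\Big\},}
\end{equation}
where $N\geq2$ in the canonical case.

The two coefficients $1$ in~\eqref{eq:upper}, the coefficient $1/2$ in~\eqref{eq:lower} and the dilation factor $2$ in $\widetilde w$ are optimal. For $d\geq2$, one cannot replace $w$ by $w(\lambda\,\cdot)$ with $\lambda>1$ on the right of~\eqref{eq:upper}.
\end{theorem}

No decay of $w$ is required, and hard cores are allowed. If $\widetilde w\geq\gamma w$ with $0<\gamma\leq1$, then $\cE_{\widetilde w}\geq\gamma\cE_w$ by a change of variable in $t$, and $\cM_{\widetilde w}\geq\gamma\cM_w$ by concavity. This gives the following consequence.

\begin{corollary}[Doubling potentials]
If $w$ is repulsive and $w(2x)\geq\gamma w(x)$ with $0<\gamma\leq1$, then
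\[
\frac\gamma{42}\big(\cE_w[\rho]+\cM_w[\rho]\big)\leq\Phi_T[\rho]\leq\cE_w[\rho]+\cM_w[\rho],
\]
again with $N\geq2$ in the canonical case. Moreover $G_0\leq F_0\leq(2/\gamma)G_0$.
\end{corollary}

This covers all Riesz potentials $|x|^{-\alpha}$, $\alpha>0$, with $\gamma=2^{-\alpha}$. For them, the excess free energies of the two ensembles are comparable uniformly in $\rho$, $N\geq2$, $T$ and $d$.

\subsection{Trial pair correlations}

The function $g$ in the next statement is a guess for the pair correlation function. It need not come from any state.

\begin{theorem}[Bound from a trial pair correlation]\label{thm:pair}
Let $w\geq0$, $T\geq0$ and $0<\eps\leq1$. Let $g:\R^d\times\R^d\to[0,1]$ be a Borel function such that
\begin{equation}\label{eq:hole}
h(x):=\int\big(1-g(x,y)\big)\rho(y)\rd y\leq\eps\qquad\text{for all }x,
\end{equation}
and set $k(x,y):=g(x,y)w(x-y)+T\,(g\log g+1-g)(x,y)\geq0$. Then
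\begin{align}
\Phi_T[\rho]&\leq\iint k(x,y)\rho(x)\rho(y)\rd x\rd y,\label{eq:pairA}\\
F_T^{\rm ex}[\rho]&\leq\iint g(x,y)w(x-y)\rho(x)\rho(y)\rd x\rd y+TL_N(\eps),\label{eq:pairB}
\end{align}
where $L_N(\eps):=-\sum_{j=0}^{N-1}\log(1-j\eps/N)$. If $g$ is symmetric and $\eps\leq1/2$, then
\begin{equation}\label{eq:pairC}
\Phi_T[\rho]\leq\iint\Big(\frac12+h(x)\Big)k(x,y)\rho(x)\rho(y)\rd x\rd y.
\end{equation}
\end{theorem}

The expression $\frac12\iint k\rho\rho$ is familiar in the theory of liquids, where it results from truncating the entropy expansion of Nettleton and Green~\cite{NG} after the pair term. For $g\equiv1$, \eqref{eq:pairC} is the mean-field bound, as in~\cite[Thm.~10]{JLM}.

The closest earlier results concern hard constraints. Colombo, Di Marino and Stra~\cite[Thm.~4.3]{CDS} constructed an $N$-particle state avoiding a given open symmetric set of pairs whose sections have mass at most one. Their theorem is a relative of the fractional Hajnal--Szemer\'edi theorem and gives no control of the entropy. For $N=2$ and the uniform measure on the vertices of a graph, the entropy estimate in~\eqref{eq:pairB} corresponds to a bound of Cuckler and Kahn~\cite{CK} on fractional perfect matchings. For the grand-canonical hard-core gas on a graph, a sharp lower bound on the partition function in an arbitrary external field was recently found by Lee and Seo~\cite{LS}.

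\subsection{The hard-core case}

Let $w_{r_0}=(+\infty)\1(|x|<r_0)$ and $R_\rho=\min_xR(x)$. The condition $R_\rho\geq r_0$ ensures that $F_0[\rho]<\infty$~\cite{CDS}. At $T>0$, the estimates of~\cite{JLM} need a strict inequality and diverge as $R_\rho\to r_0$. It is asked in~\cite[Sec.~2.4]{JLM} whether $R_\rho\geq c_dr_0$ suffices for some $c_d<1$. For $d\geq2$ the answer is negative.

\begin{theorem}[Hard spheres]\label{thm:hard}
Let $w=w_{r_0}$ and $T\geq0$.

\smallskip\noindent
{\rm(i)} If $\int_{B(x,r_0)}\rho\leq\eps\leq1$ for all $x$, then $F_T^{\rm ex}[\rho]\leq TL_N(\eps)$. Whenever $N/\eps$ is an integer, equality holds for some such density. In particular,
\[
R_\rho\geq r_0\quad\Longrightarrow\quad F_T[\rho]\leq T\int\rho\log\rho.
\]

\noindent
{\rm(ii)} If $d\geq2$ and $0<c<1$, there is a density of integer mass with $R_\rho\geq cr_0$ and $F_T[\rho]=G_T[\rho]=+\infty$.
\end{theorem}

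\section{Proof of Theorem~\ref{thm:pair}}

We first work in the canonical ensemble on a finite set $X$. The interaction is any symmetric function $w:X\times X\to[0,\infty)$, and several particles may occupy the same site. We take~\eqref{eq:Phi} as the definition of $\Phi_T$, and the infimum is attained. The density of a non-symmetric probability on $X^N$ is the sum of its marginals. Symmetrization preserves the density and the energy and does not increase the relative entropy, so such probabilities may be used as trial states.

\subsection{Removing one particle}

\begin{lemma}\label{lem:remove}
Let $\rho>0$ on $X$ have mass $N\geq2$. For each $x\in X$, let $0\leq\rho_x\leq\rho$ have mass $N-1$. Put $\mu=\rho/N$ and $\mu_x=\rho_x/(N-1)$. There is a probability $\pi$ on $X$ such that
\begin{equation}\label{eq:stat}
\pi+\sum_x\pi(x)\rho_x=\rho,
\end{equation}
and it satisfies
\begin{equation}\label{eq:remove}
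\Phi_T[\rho]\leq\sum_x\pi(x)\bigg\{\Phi_T[\rho_x]+\sum_y\rho_x(y)\Big(w(x,y)+T\log\frac{\mu_x(y)}{\mu(y)}\Big)\bigg\}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix with entries $\rho(y)-\rho_x(y)$ is stochastic, and~\eqref{eq:stat} says that $\pi$ is invariant for it. Hence $\pi$ exists. Let $\bP_x$ be a minimizer for $\Phi_T[\rho_x]$ and define
\[
\bQ(x_1,\dots,x_N):=\pi(x_1)\,\bP_{x_1}(x_2,\dots,x_N).
\]
By~\eqref{eq:stat}, $\bQ$ has density $\rho$. Using $\bQ$ itself as a trial state would give~\eqref{eq:remove} with an additional term $T\cH(\pi|\mu)$. We avoid this term by moving only slightly from a minimizer towards $\bQ$, as in the proof of Csisz\'ar's Pythagorean inequality~\cite{Csiszar}.

For a probability $\bQ'$ on $X^N$ with first marginal $\nu$, set
\begin{align*}
\cC(\bQ')&:=\cU(\bQ')+T\cH\big(\bQ'\,|\,\nu\otimes\mu^{\otimes(N-1)}\big)\\
&\phantom{:}=\cU(\bQ')+T\cH(\bQ'|\mu^{\otimes N})-T\cH(\nu|\mu).
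\end{align*}
The first line shows that $\cC$ is convex, because relative entropy is jointly convex. The right side of~\eqref{eq:remove} equals $\cC(\bQ)$, since
\[
\cH\big(\bP_x|\mu^{\otimes(N-1)}\big)=\cH\big(\bP_x|\mu_x^{\otimes(N-1)}\big)+\sum_y\rho_x(y)\log\frac{\mu_x(y)}{\mu(y)}.
\]
Let $\bP$ be a symmetric minimizer for $\Phi_T[\rho]$. Its first marginal is $\mu$, so $\cC(\bP)=\Phi_T[\rho]$. For $0<t<1$, the trial state $(1-t)\bP+t\bQ$ yields
\[
\Phi_T[\rho]\leq(1-t)\Phi_T[\rho]+t\,\cC(\bQ)+T\cH\big(\mu+t(\pi-\mu)\,|\,\mu\big).
\]
The last term is $O(t^2)$ because $\mu>0$. We subtract $(1-t)\Phi_T[\rho]$, divide by $t$ and let $t\to0$.
\end{proof}

\subsection{Induction on the number of particles}

We prove the three bounds on finite sets, with sums in place of integrals. For $N=1$ we have $\Phi_T=0$ and they are clear. Let $N\geq2$, and discard the sites where $\rho$ vanishes. We apply Lemma~\ref{lem:remove} to
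\[
\rho_x(y):=c_x\,g(x,y)\rho(y),\qquad c_x:=\frac{N-1}{N-h(x)}\in\Big[1-\frac1N,\,1\Big].
\]
This has mass $N-1$. Since $\rho_x\leq\rho$, the function $h$ can only decrease when $\rho$ is replaced by $\rho_x$. The induction hypothesis therefore applies to $\rho_x$, with the same $g$. In terms of $p:=\pi/\rho$, equation~\eqref{eq:stat} reads
\begin{equation}\label{eq:p}
p(y)=\sum_x\pi(x)\big(1-c_xg(x,y)\big).
\end{equation}
We also have
\begin{equation}\label{eq:J}
\sum_x\pi(x)\rho_x(y)\rho_x(z)\leq J(y)\rho(y)\rho(z),\qquad J(y):=\sum_x\pi(x)c_x^2\,g(x,y).
\end{equation}
From~\eqref{eq:p} and $c_x\leq1$ we get
\begin{equation}\label{eq:Jp}
J(y)+c_yp(y)\leq1.
\end{equation}

\medskip\noindent\textbf{Step 1. Proof of~\eqref{eq:pairA}.}
We have
\[
\frac{\mu_x(y)}{\mu(y)}=\frac{N\,g(x,y)}{N-h(x)},\qquad(N-1)\log\frac N{N-h(x)}\leq c_xh(x),
\]
the latter by $\log(1+u)\leq u$. Recalling the definition of $h$, we obtain
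\[
\sum_y\rho_x(y)\Big(w(x,y)+T\log\frac{\mu_x(y)}{\mu(y)}\Big)\leq c_x\sum_yk(x,y)\rho(y).
\]
Suppose that $\Phi_T[\rho_x]\leq\sum_{y,z}\lambda(y)k(y,z)\rho_x(y)\rho_x(z)$ for all $x$, with some function $\lambda\geq0$. Then~\eqref{eq:remove} and~\eqref{eq:J} give
\begin{equation}\label{eq:induct}
\Phi_T[\rho]\leq\sum_{y,z}\big(\lambda(y)J(y)+c_yp(y)\big)k(y,z)\rho(y)\rho(z).
\end{equation}
By induction we may take $\lambda\equiv1$, and~\eqref{eq:pairA} follows from~\eqref{eq:Jp}.

\medskip\noindent\textbf{Step 2. Proof of~\eqref{eq:pairB}.}
Since $c_x\leq(N-1)/(N-\eps)$, the density $\rho_x$ satisfies~\eqref{eq:hole} with $\eps'=\eps(N-1)/(N-\eps)$. Also $\mu_x/\mu\leq N/(N-\eps)$. Thus~\eqref{eq:remove}, \eqref{eq:J} and the induction hypothesis give
\begin{multline*}
\Phi_T[\rho]\leq\sum_{y,z}\big(J(y)+c_yp(y)\big)g(y,z)w(y,z)\rho(y)\rho(z)\\
+TL_{N-1}(\eps')+T(N-1)\log\frac N{N-\eps}.
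\end{multline*}
We use~\eqref{eq:Jp} in the first line. The second line equals $TL_N(\eps)$, because
\[
\Big(1-\frac{j\eps'}{N-1}\Big)\frac{N-\eps}N=1-\frac{(j+1)\eps}N,\qquad0\leq j\leq N-2.
\]

\medskip\noindent\textbf{Step 3. Proof of~\eqref{eq:pairC}.}
By induction, \eqref{eq:induct} now holds with $\lambda=\frac12+h$. It remains to check that $\lambda(y)(1-J(y))\geq c_yp(y)$. Let $\delta:=\sum_x\pi(x)(1-c_x)$. By~\eqref{eq:p} and the symmetry of $g$,
\[
p(y)=\delta+\sum_xc_x\,p(x)\big(1-g(x,y)\big)\rho(x)\leq\delta+h(y)\max p.
\]
As $h\leq1/2$, this gives $\max p\leq2\delta$ and then $p(y)\leq2\lambda(y)\delta$. Next, the identity $1-c^2g=(1-c)+c(1-cg)$ and~\eqref{eq:p} imply
\[
1-J(y)\geq\delta+\Big(1-\frac1N\Big)p(y).
\]
Using $\lambda\geq1/2$, we conclude that
\[
\lambda(y)\big(1-J(y)\big)\geq\Big(1-\frac1{2N}\Big)p(y)\geq\frac{N-1}{N-1/2}\,p(y)\geq c_yp(y).
\]

\subsection{Passage to the continuum}

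Let now $X$ be a Polish space, $\rho$ a Borel measure of mass $N$ on $X$, and $w:X\times X\to[0,\infty]$ a symmetric lower semi-continuous function.

\medskip\noindent\textbf{Step 1. Bounded interactions.}
Take a refining sequence of finite partitions which generates the Borel sets of $X$. For one such partition $(A_i)$, discard the cells of zero mass. Let $\overline w$ and $\overline g$ be the averages of $w$ and $g$ over $A_i\times A_j$ with respect to $\rho\otimes\rho$. On the finite set of cells, with the masses $\rho(A_i)$, the function~\eqref{eq:hole} associated with $\overline g$ is the cell average $\overline h\leq\eps$. Moreover $\overline g$ is symmetric if $g$ is. The finite case therefore applies.

A state $P$ on the cells lifts to the block state (compare~\cite{CDPS})
\[
\sum_{i_1,\dots,i_N}P(i_1,\dots,i_N)\,\frac{\1_{A_{i_1}}\rho}{\rho(A_{i_1})}\otimes\dots\otimes\frac{\1_{A_{i_N}}\rho}{\rho(A_{i_N})}.
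\]
It has density $\rho$, and the same energy and relative entropy as $P$. Hence the three bounds hold on $X$ with $\overline w,\overline g,\overline h$ on their right sides. Along the sequence of partitions, these functions converge to $w,g,h$ almost everywhere by the martingale convergence theorem. Dominated convergence concludes the argument for bounded $w$.

\medskip\noindent\textbf{Step 2. General interactions.}
Let $K$ be the right side of the bound to be proved, and let $w_n=\min(w,n)$. Step 1 provides states $\bP^{(n)}$ of density $\rho$ with
\[
\cU_{w_n}(\bP^{(n)})+T\cH(\bP^{(n)}|\Pid)\leq K+1/n.
\]
Their marginals are fixed, so a subsequence converges narrowly to a state $\bP$ of density $\rho$. For fixed $l$, both $\cU_{w_l}$ and $\cH(\cdot|\Pid)$ are narrowly lower semi-continuous, and $w_l\leq w_n$ for $n\geq l$. Thus $\cU_{w_l}(\bP)+T\cH(\bP|\Pid)\leq K$. Monotone convergence as $l\to\infty$ completes the canonical case.

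\medskip\noindent\textbf{Step 3. Grand-canonical ensemble.}
Let $M=\int\rho$ and take an integer $N>M$. Add to $\R^d$ an isolated point $*$ of mass $N-M$. Put $w=0$ and $g=1$ whenever one argument is $*$. This does not change the right sides of~\eqref{eq:pairA} and~\eqref{eq:pairC}.

Given a canonical state with this enlarged density, erase the particles located at $*$. The result is a state $\bP$ on $\R^d$ with density $\rho$ and the same energy. The same operation sends the ideal canonical state to the state $\mathbb B$ with
\[
\mathbb B_n=\binom Nn\Big(1-\frac MN\Big)^{N-n}\Big(\frac\rho N\Big)^{\otimes n}\leq\Big(1-\frac MN\Big)^{-n}\frac{e^{-M}}{n!}\rho^{\otimes n}.
\]
Relative entropy does not increase under a measurable map, so $\cH(\bP|\mathbb B)$ is at most the canonical relative entropy. With $\Pid$ the Poisson state, the last display gives
\[
\cH(\bP|\Pid)\leq\cH(\bP|\mathbb B)-M\log(1-M/N).
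\]
The error tends to zero as $N\to\infty$. This proves Theorem~\ref{thm:pair}.\qed

\section{Proofs of the upper bounds}

Replacing $w$ by $w_+$ can only raise the free energy, so we assume $w\geq0$.

\subsection{Choice of the hole and proof of~\eqref{eq:upper}}

Fix $0<\eps\leq1$. We place a hole of mass at most $\eps$ where the interaction with $x$ is largest. Let $\tau(x):=\inf\{t>0:m_t(x)\leq\eps\}\in[0,\infty]$ and
\[
\chi(x,y):=\1\big(w(x-y)>\tau(x)\big)+\theta(x)\,\1\big(w(x-y)=\tau(x)\big).
\]
The set $\{w(x-\cdot)>\tau(x)\}$ has $\rho$-mass at most $\eps$. If $\tau(x)>0$, the set $\{w(x-\cdot)\geq\tau(x)\}$ has mass at least $\eps$, and we let $\theta(x)\in[0,1]$ be the smallest number for which $\int\chi(x,y)\rho(y)\rd y=\eps$. If $\tau(x)=0$ we take $\theta(x)=0$. Distinguishing $t<\tau(x)$ from $t\geq\tau(x)$, we find for all $t>0$
\begin{equation}\label{eq:chi}
\begin{gathered}
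\int\chi(x,y)\rho(y)\rd y\leq\eps,\\
\int_{w(x-y)>t}\big(1-\chi(x,y)\big)\rho(y)\rd y=\big(m_t(x)-\eps\big)_+.
\end{gathered}
\end{equation}
The cost $k$ in Theorem~\ref{thm:pair} is a convex function of $g$. It equals $w$ at $g=1$ and $Tf$ at $g=1-f$. Hence, for $0\leq\sigma\leq1$,
\begin{equation}\label{eq:k}
g=1-\sigma f\quad\Longrightarrow\quad k\leq Tf+(1-\sigma)w.
\end{equation}

Take $\eps=1$. Integrating~\eqref{eq:chi} shows that $\iint(1-\chi)w\rho\rho=\cE_w[\rho]$. Thus~\eqref{eq:pairA} with $g=1-\chi f$ proves~\eqref{eq:upper}.\qed

\subsection{Proof of Theorem~\ref{thm:conj}}

Keep $\eps=1$ and choose $g=1-\chi$. We use~\eqref{eq:pairB} with $L_N(1)=\log(N^N/N!)$ in the canonical case. In the grand-canonical case we use~\eqref{eq:pairA} with $g\log g\leq0$ and $h\leq1$. This gives
\begin{equation}\label{eq:rhologrho}
F_T[\rho],\ G_T[\rho]\leq T\int\rho\log\rho+\cE_w[\rho].
\end{equation}
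The next lemma converts such bounds into local ones.

\begin{lemma}\label{lem:local}
Let $K\geq0$ be even with $v=\int K<\infty$, and let $\psi\geq0$ be convex and non-decreasing on $[0,\infty)$. Then $\int\rho\,\psi(K*\rho)\leq\int\rho\,\psi(v\rho)$.
\end{lemma}

\begin{proof}
We may assume $v>0$. Let $\Psi=\psi(v\rho)$. By Jensen's inequality, the left side is at most $v^{-1}\iint K(x-y)\rho(x)\Psi(y)$. We symmetrize in $x,y$ and use
\[
\rho(x)\Psi(y)+\rho(y)\Psi(x)\leq\rho(x)\Psi(x)+\rho(y)\Psi(y),
\]
which holds because $\psi$ is non-decreasing.
\end{proof}

For $K=\1(w>t)$ and $a>0$, the lemma says that
\begin{equation}\label{eq:mt}
\int\rho\,(m_t-a)_+\leq\int\rho\,\big(v(t)\rho-a\big)_+.
\end{equation}
In particular $\cE_w[\rho]\leq\int e_1(\rho)$. We estimate $e_1$ by~\eqref{eq:ea} and~\eqref{eq:short}. The tail contributes $\int(1+|y|^s)^{-1}\rd y\leq s|B_1|/(s-d)$. For the core,
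\begin{equation}\label{eq:core}
\int_{r\leq|y|<r_0}\frac{\rd y}{|y|^\alpha}\leq
\begin{cases}
\frac{d|B_1|}{\alpha-d}\,r^{d-\alpha}&\text{for }\alpha>d,\\[1mm]
|B_1|\big(\log(r_0^d/r^d)\big)_+&\text{for }\alpha=d.
\end{cases}
\end{equation}
Inserting $r^{-d}=|B_1|\rho(x)$, we obtain~\eqref{eq:conj} from~\eqref{eq:rhologrho}.\qed

\subsection{Proof of Theorem~\ref{thm:virial}}

Let $\chi$ correspond to the given $\eps\leq1/2$. We take $\sigma(x,y)=\chi(x,y)\chi(y,x)$ and $g=1-\sigma f$. Then $g$ is symmetric and $h\leq\min(\eps,f*\rho)$. By~\eqref{eq:pairC} and~\eqref{eq:k},
\begin{equation}\label{eq:split}
\Phi_T[\rho]\leq T\int\rho\,\Big(\frac12+h\Big)(f*\rho)+\Big(\frac12+\eps\Big)\int_0^\infty I_t\rd t,
\end{equation}
where
\[
I_t:=\iint_{w(x-y)>t}\big(1-\sigma(x,y)\big)\rho(x)\rho(y)\rd x\rd y.
\]
In the first term we use $\min(\frac12,u)\leq2u/(1+2u)$. Lemma~\ref{lem:local}, with $K=f$ and $\psi(u)=u/2+2u^2/(1+2u)$, then gives the first two terms of~\eqref{eq:virial}.

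Fix $t>0$, and put $a=\eps^2$, $v=v(t)$ and $A=\{m_t>\eps\}$. We may assume $v>0$. If $x\notin A$, then $\tau(x)\leq t$, so $\chi(x,y)=1$ whenever $w(x-y)>t$. Only pairs with $x\in A$ or $y\in A$ thus contribute to $I_t$. For $0\leq\xi\leq\zeta$ we have
\begin{align*}
2\xi\zeta\leq2\xi(\zeta-a)_++2a\xi&\leq\xi^2+(\zeta-a)_+^2+2a\xi\\
&\leq\xi(\xi-a)_++\zeta(\zeta-a)_++3a\xi.
\end{align*}
We apply this to the two numbers $v\rho(x)$ and $v\rho(y)$. For a contributing pair, the smaller one is at most $v(\rho\1_A)(x)+v(\rho\1_A)(y)$. Integration over $\{w(x-y)>t\}$ gives
\[
I_t\leq\int\rho\,(v\rho-a)_++3a\int_A\rho.
\]
By~\eqref{eq:mt}, $(\eps-a)\int_A\rho\leq\int\rho\,(v\rho-a)_+$. Consequently
\[
\int_0^\infty I_t\rd t\leq\frac{1+2\eps}{1-\eps}\int e_{\eps^2}(\rho).
\]
Since $(1+2\eps)^2\leq(1+14\eps)(1-\eps)$ for $\eps\leq1/2$, the theorem follows from~\eqref{eq:split}.\qed

\section{Proof of the lower bound in Theorem~\ref{thm:two}}

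Let $\cN_r$ be the number of pairs $i<j$ with $|x_i-x_j|<r$. We need two estimates at a single length scale $0<r\leq\infty$.

\begin{lemma}[Pairs forced by the density]\label{lem:pairs}
Every state of density $\rho$ satisfies
\[
\bE\,\cN_{2r}\geq\frac12\int\rho(x)\bigg(\int_{B(x,r)}\rho-1\bigg)_+\rd x.
\]
\end{lemma}

\begin{proof}
Draw two independent configurations from the state. Form a bipartite graph by joining a particle of the first to a particle of the second when their distance is less than $r$. Let $d_i$ be the degree of the vertex $i$. Let $\nu_i$ be the number of other particles of its own configuration at distance less than $2r$.

If $j$ is adjacent to $i$, all neighbors of $j$ are at distance less than $2r$ from $i$, so $\nu_i\geq d_j-1$. We average this over the neighbors $j$ of $i$ and sum over the non-isolated vertices $i$. As in the ``friendship paradox'', we get
\[
\sum_i\nu_i\geq\sum_{\text{edges }\{i,j\}}\Big(\frac{d_j}{d_i}+\frac{d_i}{d_j}\Big)-\#\{i:d_i\geq1\}\geq\sum_i(d_i-1)_+,
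\]
since every edge contributes at least $2$. The left side has expectation $4\,\bE\,\cN_{2r}$. By independence, the right side has expectation $2\int\rho(x)\,\bE(n_x-1)_+\rd x$, where $n_x$ is the number of particles of one configuration in $B(x,r)$. Jensen's inequality concludes the proof.
\end{proof}

\begin{lemma}[Entropy cost of avoiding pairs]\label{lem:entropy}
In either ensemble, with $N\geq2$ in the canonical one, every state $\bP$ of density $\rho$ satisfies
\[
\bE\,\cN_{2r}+\cH(\bP|\Pid)\geq\frac{D(\rho)}{40},\qquad D(\rho):=\iint_{|x-y|<r}\rho(x)\rho(y)\rd x\rd y.
\]
\end{lemma}

\begin{proof}
We first choose disjoint sets greedily, starting from $\rho_1=\rho$. Let $z_i$ maximize $\int_{B(z,r)}\rho_i$, and call the maximum $M_i$. It exists because, for finite $r$, this function of $z$ is continuous and vanishes at infinity. Put $A_i=B(z_i,r)\setminus\bigcup_{j<i}A_j$ and $\rho_{i+1}=\rho_i\1_{\R^d\setminus A_i}$. Then $\int_{A_i}\rho=M_i$, so $M_i\to0$. By maximality,
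\[
D(\rho_i)-D(\rho_{i+1})\leq2M_i^2,\qquad D(\rho_i)\leq M_i\int\rho.
\]
Therefore $D(\rho)\leq2\sum_iM_i^2$.

Let $n_i$ be the number of particles in $A_i$. For every $l$ we have $\cN_{2r}\geq\sum_{i\leq l}\binom{n_i}2$. If $M_i>9/8$, Jensen's inequality gives
\[
\bE\binom{n_i}2\geq\frac{M_i(M_i-1)}2\geq\frac{M_i^2}{18}.
\]
Let $I$ be the set of the other indices $i\leq l$. Under $\Pid$, the $n_i$ are either independent Poisson variables or components of a multinomial vector. The multinomial law is negatively associated~\cite{JP}. In both cases, $\bE^{\rm id}\prod_i\phi(n_i)\leq\prod_i\bE^{\rm id}\phi(n_i)$ for non-increasing $\phi\geq0$. Together with the Gibbs variational principle, this gives
\begin{align*}
\cH(\bP|\Pid)+\sum_{i\in I}\bE\binom{n_i}2&\geq-\log\bE^{\rm id}\prod_{i\in I}e^{-\1(n_i\geq2)}\\
&\geq(1-e^{-1})\sum_{i\in I}\Pid(n_i\geq2).
\end{align*}
For $i\in I$ we have $\Pid(n_i=2)\geq M_i^2e^{-M_i}/4$. This is clear for the Poisson law. For the binomial law, it follows from $\binom N2\geq N^2/4$ and
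\[
\Big(1-\frac{M_i}N\Big)^{N-2}\geq\exp\Big(-\frac{(N-2)M_i}{N-M_i}\Big)\geq e^{-M_i}.
\]
As $(1-e^{-1})e^{-9/8}/4>1/20$, we have shown that $\bE\,\cN_{2r}+\cH(\bP|\Pid)\geq\frac1{20}\sum_{i\leq l}M_i^2$. It remains to let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:lower}]
Since $w$ is repulsive and lower semi-continuous, $\{w>t\}=B_{2r(t)}$ for some $r(t)\in[0,\infty]$. Then $\{\widetilde w>t\}=B_{r(t)}$ and
\[
\cU(\bP)=\int_0^\infty\bE\,\cN_{2r(t)}\rd t.
\]
Lemma~\ref{lem:pairs} gives $\cU(\bP)\geq\cE_{\widetilde w}[\rho]/2$, which is the first bound because $\cH\geq0$. For $T>0$, Lemma~\ref{lem:entropy} gives
\begin{align*}
\cU(\bP)+T\cH(\bP|\Pid)&\geq\int_0^\infty e^{-t/T}\big(\bE\,\cN_{2r(t)}+\cH(\bP|\Pid)\big)\rd t\\
&\geq\frac1{40}\iint\rho(x)\rho(y)\int_0^{\widetilde w(x-y)}e^{-t/T}\rd t\rd x\rd y,
\end{align*}
and the last expression is $\cM_{\widetilde w}[\rho]/40$.
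\end{proof}

\section{Proof of Theorem~\ref{thm:hard} and optimality}\label{sec:opt}

A \emph{bump} is a uniform density on a ball of sufficiently small radius. A \emph{remote} bump is placed sufficiently far from all the others.

\subsection{Proof of Theorem~\ref{thm:hard}}

The bound in (i) is~\eqref{eq:pairB} with $g=\1(|x-y|\geq r_0)$. For the case of equality, take $N/\eps$ remote bumps of mass $\eps$. A state of finite energy is carried by the event $\Omega$ that all particles lie in different bumps. Its relative entropy is thus at least $-\log\Pid(\Omega)=L_N(\eps)$.

For (ii) we use the odd-cycle obstruction from graph coloring. Choose an odd $n\geq5$ and $\ell<r_0$ with $\ell\cos(\pi/n)>cr_0$. Place bumps of mass $1/2$ at the vertices of a regular $n$-gon of side $\ell$. Add one remote bump of mass $1/2$, so that the total mass is an integer. Among any three vertices, two are non-adjacent, and these are at distance at least $2\ell\cos(\pi/n)>2cr_0$. A ball of radius $cr_0$ therefore meets at most two bumps, which means that $R_\rho\geq cr_0$.

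The hard core forbids two particles in the same bump or in adjacent ones. The polygon thus never holds more than $(n-1)/2$ particles, whereas it must hold $n/2$ on average. No state of density $\rho$ has finite energy.\qed

\begin{remark}[Bounded densities]
By (i), $F_T[\rho]$ is finite whenever $\rho\leq1/|B_{r_0}|$. This threshold cannot be raised above $2/|B_{r_0}|$. Indeed, for the uniform density of mass $2$ on a ball of radius less than $r_0$, a particle near the center leaves no room for the other. For $d=2,3$, the value $2/|B_{r_0}|$ is below the packing density. In these dimensions the grand-canonical result~\cite[Thm.~14]{JLM} hence fails for $F_T$.
\end{remark}

\subsection{Optimality in Theorem~\ref{thm:two}}

The following examples work in both ensembles.

Let $T=0$ and $w=\1(|x|<1)$. For one bump of mass $N$, we have $G_0\leq F_0=N(N-1)/2=\cE_{\widetilde w}/2$. Hence the coefficient $1/2$ is optimal. For two remote bumps of masses $1\pm\delta$, we have $\cE_w=\delta(1+\delta)$. The energy is at least $\delta$, because $\binom n2\geq n-1$. Letting $\delta\to0$ shows that the coefficient of $\cE_w$ is optimal.

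Let now $w=w_{r_0}$. For $N$ remote bumps of mass one, $\cE_w=0$ and $\cM_w=TN$. Each bump must contain exactly one particle, so $G_T^{\rm ex}\geq TN$ and $F_T^{\rm ex}\geq T\log(N^N/N!)$. Letting $N\to\infty$ shows that the coefficient of $\cM_w$ is optimal.

Given $0<\lambda<2$, choose $z\in\R^d$ with $r_0/2<|z|<r_0/\lambda$. Take four bumps of mass $1/2$, three of them at $-z,0,z$ and one remote. Occupying either the bumps at $\pm z$ or the other two, with equal probabilities, shows that $F_0=G_0=0$. However $\cE_{w(\lambda\cdot)}=+\infty$, since a ball of radius $r_0/\lambda$ centered in the middle bump has mass $3/2$. So the dilation factor $2$ cannot be reduced.

Finally, for $d\geq2$ and $\lambda>1$, the density of Theorem~\ref{thm:hard}(ii) with $c=1/\lambda$ has $\Phi_T=+\infty$, while $\cE_{w(\lambda\cdot)}=0$ and $\cM_{w(\lambda\cdot)}<\infty$. This completes the proof of Theorem~\ref{thm:two}.\qed

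\subsection{Optimality of the local bound}

Let $w\geq0$ satisfy~\eqref{eq:short}. Suppose that, in one of the ensembles, $\Phi_T[\rho]\leq\int\varphi(\rho)$ for all densities, where $\varphi(0)=0$. We test this on densities $u\1_{B_L}$ of integer mass.

Let first $L\to\infty$ at fixed $u$. Dropping the pointwise constraint on the density shows that $\varphi(u)$ is at least the excess free energy per unit volume of the homogeneous gas. For $T>0$, the virial expansion~\cite[Sec.~4.3]{Ruelle} states that the latter is $Tb_Tu^2+O(u^3)$. The coefficient $Tb_T$ in~\eqref{eq:virial} is thus optimal.

If $w$ is repulsive, the same limit in~\eqref{eq:lower} gives, by Fatou's lemma,
\[
\varphi(u)\geq2^{-d}\max\Big\{\frac12\,e_{2^d}(u),\ \frac1{20}\,Tb_Tu^2\Big\}.
\]
For $\eps=1/2$, the integrand of~\eqref{eq:virial} at $\rho=u$ is at most $3Tb_Tu^2+4e_{1/4}(u)$. Since $e_a(u)=a^2e_1(u/a)$, this is at most $C_d\,\varphi(2^{d+2}u)$, with $C_d$ depending only on $d$.

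Lastly, take $w=\kappa(r_0/|x|)^d\,\1(|x|<r_0)$, fix $L<r_0/2$ and let $u\to\infty$. Hardin and Saff~\cite{HS} proved that the minimum of $\sum_{i\neq j}|x_i-x_j|^{-d}$ over $N$ points in $\overline{B_L}$ is asymptotic to $|B_1||B_L|^{-1}N^2\log N$. Using also Jensen's inequality in the grand-canonical case, we deduce that
\[
\liminf_{u\to\infty}\frac{\varphi(u)}{u^2\log u}\geq\frac12|B_1|\kappa r_0^d.
\]
By~\eqref{eq:ea} and~\eqref{eq:core}, the corresponding coefficient in~\eqref{eq:virial} is at most $(\frac12+7\eps)|B_1|\kappa r_0^d$.

\begin{thebibliography}{CDPS17}

\bibitem[CCL84]{CCL}
{\sc J.~T. Chayes, L.~Chayes, and E.~H. Lieb}, {\em The inverse problem in classical statistical mechanics}, Comm. Math. Phys., 93 (1984), pp.~57--121.

\bibitem[CDPS17]{CDPS}
{\sc G.~Carlier, V.~Duval, G.~Peyr\'e, and B.~Schmitzer}, {\em Convergence of entropic schemes for optimal transport and gradient flows}, SIAM J. Math. Anal., 49 (2017), pp.~1385--1418.

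\bibitem[CDS19]{CDS}
{\sc M.~Colombo, S.~Di~Marino, and F.~Stra}, {\em Continuity of multimarginal optimal transport with repulsive cost}, SIAM J. Math. Anal., 51 (2019), pp.~2903--2926.

\bibitem[CK09]{CK}
{\sc B.~Cuckler and J.~Kahn}, {\em Entropy bounds for perfect matchings and Hamiltonian cycles}, Combinatorica, 29 (2009), pp.~327--335.

\bibitem[Csi75]{Csiszar}
{\sc I.~Csisz\'ar}, {\em $I$-divergence geometry of probability distributions and minimization problems}, Ann. Probab., 3 (1975), pp.~146--158.

\bibitem[Eva79]{Evans}
{\sc R.~Evans}, {\em The nature of the liquid-vapour interface and other topics in the statistical mechanics of non-uniform, classical fluids}, Adv. Phys., 28 (1979), pp.~143--200.

\bibitem[HS05]{HS}
{\sc D.~P. Hardin and E.~B. Saff}, {\em Minimal Riesz energy point configurations for rectifiable $d$-dimensional manifolds}, Adv. Math., 193 (2005), pp.~174--204.

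\bibitem[JLM23a]{JLM}
{\sc M.~Jex, M.~Lewin, and P.~S. Madsen}, {\em Classical density functional theory: Representability and universal bounds}, J. Stat. Phys., 190 (2023). arXiv:2210.07785.

\bibitem[JLM23b]{JLM2}
{\sc M.~Jex, M.~Lewin, and P.~S. Madsen}, {\em Classical density functional theory: The local density approximation}, arXiv:2310.18028 (2023).

\bibitem[JP83]{JP}
{\sc K.~Joag-Dev and F.~Proschan}, {\em Negative association of random variables, with applications}, Ann. Statist., 11 (1983), pp.~286--295.

\bibitem[LS26]{LS}
{\sc J.~Lee and J.~Seo}, {\em Lower bounds for multivariate independence polynomials and their generalisations}, arXiv:2602.02450 (2026).

\bibitem[NG58]{NG}
{\sc R.~E. Nettleton and M.~S. Green}, {\em Expression in terms of molecular distribution functions for the entropy density in an infinite system}, J. Chem. Phys., 29 (1958), pp.~1365--1370.

\bibitem[Rue99]{Ruelle}
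{\sc D.~Ruelle}, {\em Statistical mechanics. Rigorous results}, World Scientific and Imperial College Press, 1999.

\bibitem[WG14]{WG}
{\sc L.~O. Wagner and P.~Gori-Giorgi}, {\em Electron avoidance: A nonlocal radius for strong correlation}, Phys. Rev. A, 90 (2014), p.~052512. arXiv:1408.5426.

\end{thebibliography}

\end{document}
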